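\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Asymptotically optimal packings of long arithmetic progressions
with prescribed differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_k(n)$ be the length of a shortest interval that contains $k$ pairwise
disjoint $n$-term arithmetic progressions with differences $1,\ldots,k$.
Mao, Wang, Wei and Yang proved that $M_k(n)=(1+o(1))nk$ when $n$ is fixed.
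We show that $n$ may grow faster than every power of $\log k$. More precisely,
for an absolute constant $c>0$ and all large $k$,
\[
 nk\le M_k(n)\le nk+\frac{k}{L(k)}
 \quad\text{whenever}\quad
 n\le L(k)=\exp\left(\frac{c(\log\log k)^2}{\log\log\log k}\right).
\]
This goes far beyond the range $n=O(\log k)$ suggested by a first-moment
heuristic. The packing is built from smooth numbers, and no hypergraph matching
theorem is used.
\end{abstract}

\section{Introduction}

Throughout, $[M]=\{1,\ldots,M\}$ and $\Z_q=\Z/q\Z$, and intervals are sets of
integers. For positive integers $n$ and $d$, let $B_d=\{d,2d,\ldots,nd\}$.

\begin{definition}
A packing of $B_1,\ldots,B_k$ in $[M]$ is a choice of pairwise disjoint
translates $t_1+B_1,\ldots,t_k+B_k$ contained in $[M]$. The smallest $M$ that
admits a packing is denoted by $M_k(n)$.
\end{definition}

A packing occupies $nk$ points, so
\begin{equation}\label{eq:lower}
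 M_k(n)\ge nk.
\end{equation}
We ask how long the progressions can be if \eqref{eq:lower} is to remain
asymptotically sharp.

The parameter was introduced by Alon, D\k{e}bski, Grytczuk and Przyby\l{}o
\cite{ADGP}. For $n=2$ it is governed by Skolem sequences, and the theorems of
Skolem \cite{Skolem} and O'Keefe \cite{OKeefe} give $M_k(2)\le2k+1$. Alon et
al.\ showed that $M_k(n)\le3nk$ for $k\ge k_0(n)$, and conjectured that
$M_k(n)=(1+o(1))nk$ for each fixed $n$. Mao, Wang, Wei and Yang \cite{MWWY}
proved the conjecture by rounding a fractional packing with a rainbow matching
theorem of Delcourt and Postle \cite{DP}. Their theorem does not specify how
large $k$ must be in terms of $n$, and they asked for an explicit error term
of order $o(k)$.

Some restriction on $n$ is necessary. Alon et al.\ proved that
$M_n(n)=\Theta(n^3/\log n)$, and Hou, Liu and Zhao \cite{HLZ} raised the
constant in the lower bound from $1/6$ to $19/108$. Since $M_k(n)$ is
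nondecreasing in $k$,
\begin{equation}\label{eq:failure}
 \frac{M_k(n)}{nk}\to\infty
 \qquad\text{if}\qquad n\le k=o\left(\frac{n^2}{\log n}\right).
\end{equation}
A first-moment heuristic suggests a much earlier breakdown. In an interval of
length $(1+o(1))nk$ there are at most $(2nk)^k$ ways to choose the translates,
whereas $nk$ independent random points of the interval are distinct with
probability $e^{-(1+o(1))nk}$. The product of these quantities tends to zero
as soon as $n\ge2\log k$. Our main result shows that this prediction is wrong.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, with
\[
 L(k)=\exp\left(\frac{c(\log\log k)^2}{\log\log\log k}\right),
\]
one has $M_k(n)\le nk+k/L(k)$ for all sufficiently large $k$ and all
$n\le L(k)$. In particular, for every fixed $A$ we have $M_k(n)=nk+o(k)$ as
$k\to\infty$, uniformly for $n\le(\log k)^A$.
\end{theorem}

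Thus the asymptotic formula of \cite{MWWY} holds already for
$k\ge\exp(n^\eps)$, for any fixed $\eps>0$. The error term does not depend on
$n$, and it answers the question mentioned above. We prove the theorem in the
following form.

\begin{theorem}\label{thm:X}
There are absolute constants $C$ and $X_0$ such that, if $X\ge X_0$ is an
integer, $n\le X$ and $\log\log k\ge C\sqrt{\log X\log\log X}$, then
$M_k(n)\le nk+k/X$.
\end{theorem}

The plan is to place the progressions so that every covered point reveals the
difference of the progression that covers it. There are three steps. In
Section~\ref{sec:systems} we split a cyclic group into many classes, each of
which, on average, contains progressions of almost all differences. The class
of a point is then a label that can be read without knowing the position of
the point in its progression. The main work is to achieve this with almost no
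waste of space. In Section~\ref{sec:integers} we write the differences in a
mixed radix, record the approximate value of each digit in a label, and
recover the exact digits one after another. In Section~\ref{sec:proof} we fit
the resulting progressions into a short interval and insert the few remaining
differences.

Several ideas are borrowed. Reducing the large-scale geometry to a packing of
intervals whose lengths occur with harmonic frequencies is due to Mao et al.\
\cite{MWWY}. In place of their random partitions we use Graham's
longest-job-first rule \cite{Graham}. Lemma~\ref{lem:sign} applies the
random-minimum device of min-wise hashing \cite{Broder} to a multiplicative
F\o lner set. The use of coalescing random maps in
Proposition~\ref{prop:system} is modelled on coupling from the past \cite{PW}.
The count of forbidden translates in the last step is that of
\cite[Lemma~3]{ADGP}.

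Logarithms are to base $e$, and every implied constant is absolute. From now
on $X$ is a sufficiently large integer, $n\le X$, and
\[
 z=\exp\sqrt{\log X\log\log X},\qquad
 K=2^m\quad\text{with}\quad X^{80}\le K<2X^{80}.
\]
We use freely that $\log K\le z$ and that any quantity of size $z^{O(1)}$ is
less than $X$.

\section{Auxiliary tools and labelled progressions}\label{sec:systems}

Call a positive integer \emph{smooth} if it has no prime factor greater than
$z$. We need two results from number theory. Canfield, Erd\H{o}s and Pomerance
\cite{CEP} proved that the number of integers up to $x$ with no prime factor
greater than $x^{1/u}$ is $xu^{-(1+o(1))u}$ as $u\to\infty$, uniformly for
$x^{1/u}\ge(\log x)^2$. If $X\le x\le K^3$ and $u=\log x/\log z$, then
$u\to\infty$ with $X$ and $u\log u=O(\log z)$. Hence
\begin{equation}\label{eq:smooth}
 \#\{\text{smooth integers up to }x\}\ge xz^{-O(1)}
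 \qquad(X\le x\le K^3).
\end{equation}
Ingham's theorem \cite{Ingham} gives
\begin{equation}\label{eq:primes}
 \#\{\text{primes in }(x,x+x^{2/3}]\}=(1+o(1))\frac{x^{2/3}}{\log x}
 \qquad(x\to\infty).
\end{equation}

\begin{lemma}\label{lem:shifts}
There are $\delta\in(0,1)$ and an integer $s\ge2$, with
$1/\delta,\,s\le z^{O(1)}$, such that the following holds. For each integer
$T\in[X,2K]$ there are integers $b\le2T^2$ and $a_1,\ldots,a_s\in[0,b-T-1]$
for which the sets
\[
 A_j=\{\tau\in[T]:\ a_j+\tau\text{ and }b-a_j-\tau\text{ are smooth}\}
\]
cover $[T]$, and $|A_1\cap[1,T/2]|\ge\delta\lfloor T/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth} we can choose $\delta$, independently of $T$, so that
there are at least $8\delta T^4$ ordered pairs of smooth integers in $[T^2]$.
Some $b\le2T^2$ is the sum of at least $4\delta T^2$ of these pairs. As
$\delta T\ge1$, this forces $b>T$.

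Fix $\tau\in[T]$. When $a$ runs through $[0,b-T-1]$, the sum $a+\tau$ takes all
but $T-1$ of the values in $[b-1]$. For a uniformly random $a$, both $a+\tau$
and $b-a-\tau$ are therefore smooth with probability at least
$(4\delta T^2-T)/(2T^2)\ge\delta$. Averaging gives $a_1$. Put
$s=1+\lceil2\delta^{-1}\log K\rceil$ and choose $a_2,\ldots,a_s$ independently.
The expected number of uncovered $\tau$ is at most $T(1-\delta)^{s-1}<1$.
\end{proof}

The numbers $\delta$ and $s$ are fixed for the rest of the paper. The next
lemma provides odd functions that are almost invariant under multiplication by
smooth numbers.

\begin{lemma}\label{lem:sign}
There are $X$ primes $p$, with $K^3<p\le\exp(O(z^2))$, for each of which there
are a function $h_p:\Z_p\to\{\pm1\}$ and a set $U_p\subseteq\Z_p$ of size at
least $(1-2/K)p$ such that
\[
 h_p(ue)=h_p(e),\qquad h_p(-ue)=-h_p(e)
\]
for all $e\in U_p$ and all smooth $u\le K^3$.
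\end{lemma}

\begin{proof}
Let $\Phi^-$, $\Phi$ and $\Phi^+$ be the sets of smooth integers in which the
exponent of every prime up to $z$ lies in $[3m,K^2)$, in $[0,K^2)$ and in
$[0,K^2+3m)$, respectively. All exponents of a smooth $u\le K^3$ are at most
$3m$. Thus
\begin{equation}\label{eq:folner}
 \Phi^-\subseteq u\Phi\subseteq\Phi^+,\qquad
 \frac{|\Phi^-|}{|\Phi^+|}\ge\left(1-\frac{6m}{K^2}\right)^z\ge1-\frac1K.
\end{equation}
The set $\Phi^+$ has at most $(2K^2)^z$ elements, each at most $z^{2K^2z}$. A
nonzero integer $g\pm g'$ with $g,g'\in\Phi^+$ therefore has at most $K^3$
prime factors, and only $\exp(O(z^2))$ primes divide any such integer. By
Chebyshev's estimate there are $X$ other primes in the stated range. Modulo
any one of them, say $p$, the $2|\Phi^+|$ integers $\pm g$ with $g\in\Phi^+$
are nonzero and distinct.

Order $\Z_p$ uniformly at random. For $e\ne0$, put $h_p(e)=1$ if the first
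element of $e\Phi\cup(-e\Phi)$ lies in $e\Phi$, and $h_p(e)=-1$ otherwise. Then
$h_p(-e)=-h_p(e)$. Put $h_p(0)=1$.

Let $U_p$ consist of those $e\ne0$ for which the first element of
$e\Phi^+\cup(-e\Phi^+)$ lies in $e\Phi^-\cup(-e\Phi^-)$. Write this element as
$\gamma eg$, with $\gamma=\pm1$ and $g\in\Phi^-$. By \eqref{eq:folner} it lies
in $\gamma ue\Phi$ and is the first element of $ue\Phi\cup(-ue\Phi)$. Hence
$h_p(ue)=\gamma$ for every smooth $u\le K^3$, including $u=1$. Finally,
$\E|U_p|\ge(1-1/K)(p-1)\ge(1-2/K)p$, so some ordering works.
\end{proof}

We now define the objects that carry the labels.

\begin{definition}\label{def:system}
A system of length $T$ modulo $q$ consists of a set $G\subseteq\Z_q\times[K]$
and maps $\xi:G\to\Z_q$ and $\nu:G\to[K]$ such that, for each fixed
$\tau\in[T]$, the map
\begin{equation}\label{eq:injective}
 (e,\sigma)\longmapsto\bigl(\xi(e,\sigma)+\tau e,\ \nu(e,\sigma)\bigr)
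\end{equation}
is injective on $G$. The pair $(e,\sigma)$ has difference $e$, label $\sigma$,
start $\xi(e,\sigma)$, tag $\nu(e,\sigma)$ and $\tau$th term
$\xi(e,\sigma)+\tau e$. The defect of the system is $1-|G|/(qK)$. A function
$f:\Z_q\to[K]$ reads the system at $\tau$ if
$f(\xi(e,\sigma)+\tau e)=\sigma$ for all $(e,\sigma)\in G$.
\end{definition}

There are exactly as many tags as labels, which is what will prevent a loss of
space. By injectivity, each tag belongs to at most $q$ pairs, and each element
of $\Z_q$ is the $\tau$th term of at most $K$ pairs.

Two systems $(G,\xi,\nu)$ and $(G',\xi',\nu')$ of the same length, with coprime
moduli $q$ and $q'$, can be \emph{chained} by using the tag of the first as the
label of the second. Identify $\Z_{qq'}$ with $\Z_q\times\Z_{q'}$. The chain
contains $((e,e'),\sigma)$ if $(e,\sigma)\in G$ and $(e',\sigma')\in G'$, where
$\sigma'=\nu(e,\sigma)$. Its start is $(\xi(e,\sigma),\xi'(e',\sigma'))$ and its
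tag is $\nu'(e',\sigma')$. For fixed $\tau$, the $\tau$th term and the tag
determine first $(e',\sigma')$ and then $(e,\sigma)$, so the chain is a system.
Each $\sigma'$ arises from at most $q$ pairs, so the defect of the chain is at
most the sum of the two defects. Longer chains are formed by iteration, and we
call their constituent systems \emph{links}.

We first build a system that can be read when $\tau$ is known, with one
function serving for many values of $\tau$.

\begin{lemma}\label{lem:known-index}
Let $q$ be a product of $sm$ distinct primes from Lemma~\ref{lem:sign}. There
is a system of length $2K$ modulo $q$, with defect at most $K^{-1/2}$, that is
read at each $\tau\in[2K]$ by some function $f_\tau$. Moreover, there is a set
$A\subseteq[K]$ with $|A|\ge\delta K$ such that the functions $f_\tau$,
$\tau\in A$, are all equal.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shifts} with $T=2K$, and identify $[K]$ with
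$\{\pm1\}^m$. Divide the primes into $s$ groups of $m$. If $p_1,\ldots,p_m$
form the $j$th group, define a system modulo $p_1\cdots p_m$ as follows. Its
pairs are all $(e,\sigma)$ with $e=(e_1,\ldots,e_m)$ and $e_l\in U_{p_l}$ for
every $l$. The tag and the start have coordinates
\[
 \nu_l=\sigma_lh_{p_l}(e_l),\qquad
 \xi_l=\begin{cases}
   a_je_l&\text{if }\nu_l=1,\\
   (a_j-b)e_l&\text{if }\nu_l=-1.
 \end{cases}
\]
The $l$th coordinate $y_l$ of the $\tau$th term is $(a_j+\tau)e_l$ in the first
case and $-(b-a_j-\tau)e_l$ in the second. Since
$0<a_j+\tau<b\le8K^2<p_l$, both multipliers are invertible. Thus $y_l$ and
$\nu_l$ determine $e_l$, and then $\sigma_l$. We have a system of length $2K$
and defect at most $2m/K$. If $\tau\in A_j$, then Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:read-sign}
 h_{p_l}(y_l)=\nu_lh_{p_l}(e_l)=\sigma_l\qquad(l\in[m]).
\end{equation}

Chain these $s$ systems in order. The defect is at most $2sm/K\le K^{-1/2}$.
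Given $\tau$, take the least $j$ with $\tau\in A_j$. From the $\tau$th term,
\eqref{eq:read-sign} gives the label of link $j$. If $j>1$, this is the tag of
link $j-1$, and inverting \eqref{eq:injective} repeatedly leads back to the
label of link $1$. This defines $f_\tau$ on all $\tau$th terms, and we extend
it arbitrarily. If $j=1$, we define $f_\tau$ on all of $\Z_q$ by the left side
of \eqref{eq:read-sign}, which does not involve $\tau$. Hence we may take
$A=A_1\cap[K]$.
\end{proof}

The key step removes the dependence on the index altogether.

\begin{proposition}\label{prop:system}
There are $s$ systems of length $X$, each with defect at most $K^{-1/4}$, whose
moduli $q_1,\ldots,q_s$ are pairwise coprime, have only prime factors greater
than $K$, and satisfy $\log q_j\le z^{O(1)}$. For each $j$, a single function
$F_j$ reads the $j$th system at every $i\in[X]$.
\end{proposition}

\begin{proof}
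We begin with one link. Take a system $(G,\xi,\nu)$ modulo $q$ from
Lemma~\ref{lem:known-index}, a prime $P\in(K+X,K+K^{2/3}]$, and a permutation
$\pi$ of $[K]$. By \eqref{eq:primes} there are more than $X$ choices of $P$,
and none of them is among the primes of Lemma~\ref{lem:sign}. The link lives in
$\Z_q\times\Z_P$. Its pairs are the $((e,\kappa),\sigma)$ with
$(e,\sigma)\in G$ and $\kappa\in[K]$. Writing $\xi=\xi(e,\sigma)$ and
$\nu=\nu(e,\sigma)\in[K]$, give this pair the start $(\xi+\nu e,\nu\kappa)$ and
the tag $\pi(\kappa)$. For $i\in[X]$, its $i$th term is
\begin{equation}\label{eq:link}
 (y,w)=(\xi+\tau e,\ \tau\kappa),\qquad\text{where }\tau=i+\nu<P\le2K.
\end{equation}
The tag gives $\kappa$, and then $w$ gives $\tau$. For fixed $i$ this gives
$\nu$, after which $(y,\nu)$ determines $(e,\sigma)$. So the link is a system
of length $X$. Its defect is at most $K^{-1/2}+(P-K)/P\le2K^{-1/3}$.

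For arbitrary $(y,w)\in\Z_q\times\Z_P$, define $R_{y,w}:[K]\to[K]$ by
\[
 R_{y,w}(\theta)=f_\tau(y),\qquad
 \text{where }\tau\in[P]\text{ and }\tau\,\pi^{-1}(\theta)\equiv w\pmod P.
\]
By \eqref{eq:link}, if $(y,w)$ is any one of the $X$ terms of a pair, then
$R_{y,w}$ sends the tag of that pair to its label. Note that the definition of
$R_{y,w}$ does not involve $i$.

Now let $\pi$, $y$ and $w$ be independent and uniformly random, and fix
distinct $\theta,\theta'\in[K]$. Let $Y(w)$ count the $\kappa\in[K]$ for which
$w\kappa^{-1}\in A$ modulo $P$. Its mean is $\mu=K|A|/P\ge\delta K/2\ge2$. If
$\pi^{-1}(\theta)$ and $\pi^{-1}(\theta')$ are both counted by $Y(w)$, then
$R_{y,w}(\theta)=R_{y,w}(\theta')$. By convexity, this happens with probability
\begin{equation}\label{eq:merge}
 \frac{\E\,[Y(Y-1)]}{K(K-1)}\ge\frac{\mu(\mu-1)}{K^2}\ge\frac{\delta^2}{8}.
\end{equation}

Chain $t=\lceil24\delta^{-2}\log K\rceil$ such links, using distinct primes
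throughout, and let $q^*$ be the resulting modulus. For $x\in\Z_{q^*}$ with
components $(y_1,w_1),\ldots,(y_t,w_t)$, put
\[
 R_x=R^{(1)}_{y_1,w_1}\circ\cdots\circ R^{(t)}_{y_t,w_t},
\]
where the superscript indicates the link. If $x$ is any term of a pair in the
chain, then $R_x$ sends the tag of the pair to its label.

When $x$ and the $t$ permutations are independent and uniformly random, the
$t$ maps in this composition are independent. By \eqref{eq:merge}, the
probability that $R_x$ is not constant is at most
$K^2(1-\delta^2/8)^t\le1/K$. Fix permutations for which $R_x$ is nonconstant
for at most $q^*/K$ values of $x$. Delete every pair that has such a value
among its $X$ terms. For each $i$, a given value is the $i$th term of at most
$K$ pairs, so at most $Xq^*$ pairs are deleted. The remaining system has defect
at most
\[
 2tK^{-1/3}+X/K\le K^{-1/4},
\]
and the function $x\mapsto R_x(1)$ reads it at every $i\in[X]$.

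The construction uses $t(sm+1)=z^{O(1)}$ primes, each at most $\exp(O(z^2))$.
We can therefore perform it $s$ times with disjoint sets of primes.
\end{proof}

\section{From cyclic groups to progressions of integers}\label{sec:integers}

Fix the systems of Proposition~\ref{prop:system}, and put $Q=q_1\cdots q_s$.
Let $H=2X^2$, and let $\Lambda\le H^z$ be the least common multiple of the
smooth integers in $[H]$. From here on, $a_1,\ldots,a_s$ denote the shifts
given by Lemma~\ref{lem:shifts} for $T=X$. Thus $a_j+i\in[H]$ for all $j\in[s]$
and $i\in[n]$, and
\begin{equation}\label{eq:divides}
 \text{for every $i\in[n]$ there is $j\in[s]$ with $(a_j+i)\mid\Lambda$.}
\end{equation}
Choose a prime $p_0\in(K\Lambda Q,2K\Lambda Q]$, and set
\[
 g_j=(Kp_0)^{j-1}\frac{Q}{q_j}\quad(j\in[s]),\qquad \Gamma=(Kp_0)^sQ.
\]
Since $\log\Gamma\le z^{O(1)}$, we can choose the constant $C$ in
Theorem~\ref{thm:X} so that its hypothesis $\log k\ge z^C$ implies
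$k\ge\Gamma^{10}$. We assume this inequality from now on.

The number $g_j$ is invertible modulo $q_j$ and divisible by $q_l$ for
$l\ne j$. Every integer $d$ has a unique expansion in \emph{digits},
\begin{equation}\label{eq:digits}
 d=\sum_{j=1}^sd_jg_j,\qquad 0\le d_j<Kp_0q_j\ \ (j<s),\qquad d_s\in\Z.
\end{equation}
Indeed, modulo $Kp_0q_1$ the number $g_1$ is a unit and $g_2,\ldots,g_s$
vanish. This determines $d_1$, and dividing $d-d_1g_1$ by $Kp_0q_1$ gives the
same problem for $q_2,\ldots,q_s$. The first $s-1$ summands in
\eqref{eq:digits} have a nonnegative sum smaller than $\Gamma$.

We divide the range of each digit into intervals $[D,D+J)$, called
\emph{cells}. For $j<s$ there are $K$ cells. The one with label $\sigma\in[K]$
has $J=p_0q_j$ and $D=(\sigma-1)J$.

The cells of the last digit are called \emph{top cells}. Put $N=k/g_s$. The
first top cell begins at the least multiple of $q_s$ that is at least $N/K$. A
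top cell beginning at $D$ has length $J=pq_s$, where $p$ is the largest prime
not exceeding $D/(Kq_s)$, and the next one begins at $D+J$. We stop when the
next starting point, say $N'$, exceeds $N$. Since $D/(Kq_s)\ge\Gamma^6$, it
follows from \eqref{eq:primes} that
\begin{equation}\label{eq:top}
 KJ\le D\le(K+1)J,\qquad \Gamma^2\le J\le N/K,\qquad N'\le(1+1/K)N.
\end{equation}
Successive starting points have ratio at least $1+1/(K+1)$, so there are at
most $2K\log K$ top cells. Their total length is at least $N/2$. For every
$j\in[s]$, each cell of the $j$th digit satisfies
\begin{equation}\label{eq:cells}
 q_j\mid D,\qquad q_j\mid J,\qquad J\ge K\Lambda q_j,\qquad
 J\text{ has no prime factor in }[H].
\end{equation}

Let $\mathcal D$ be the set of integers whose last digit lies in a top cell.
Exactly $g_s$ integers have any given last digit, so $|\mathcal D|\le2k$. An
element of $[k]\setminus\mathcal D$ has last digit less than $N/K+q_s$, and is
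therefore less than $k/K+2\Gamma$. Hence
\begin{equation}\label{eq:small}
 |[k]\setminus\mathcal D|\le2k/K.
\end{equation}

The top cells have no labels yet. Call an assignment of labels from $[K]$ to
the top cells \emph{balanced} if the cells with any one label have total length
at most $X^5N/K$. Define $F:\Z\to[K]$ by $F(x)=F_s(g_s^{-1}x\bmod q_s)$. This
function has period $q_s$ and does not depend on the assignment.

\begin{proposition}\label{prop:integers}
For every balanced assignment there are a set
$\mathcal D'\subseteq\mathcal D$, with
$|\mathcal D\setminus\mathcal D'|\le kX^{-14}$, and translates $E(d)$ of $B_d$,
$d\in\mathcal D'$, with the following property. For each top cell $[D,D+J)$,
the sets $E(d)$ with $d_s\in[D,D+J)$ are pairwise disjoint subsets of
$[nDg_s]$, and $F$ is equal to the label of the cell on all of them.
\end{proposition}

\begin{proof}
For $d\in\mathcal D$ and $j\in[s]$, let $[D_j,D_j+J_j)$ be the cell containing
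$d_j$, let $\sigma_j$ be its label, and put $e_j=d_j-D_j$. Let $\mathcal D'$
consist of those $d$ for which, for every $j$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item the pair $(e_j\bmod q_j,\sigma_j)$ belongs to the $j$th system, and its
tag $\nu_j$ is at most $K-H-1$;
\item $e_j\le J_j-\Lambda q_j$.
\end{enumerate}
At most $(K^{3/4}+H+1)q_j\le2K^{3/4}q_j$ elements of $\Z_{q_j}\times[K]$
violate (a). If $d$ is uniform on $\mathcal D$, then each digit is uniform on
the union of its cells. By \eqref{eq:cells} and balance, the pair in (a) takes
any given value with probability at most $2X^5/(Kq_j)$, and (b) fails with
probability at most $1/K$. Consequently
\[
 |\mathcal D\setminus\mathcal D'|
 \le2ks\bigl(4X^5K^{-1/4}+K^{-1}\bigr)\le kX^{-14}.
\]

Let $d\in\mathcal D'$, and let $\xi_j$ be the start of the pair in (a). As
$\Lambda$ is coprime to $q_j$, there is a unique $u_j\in[0,q_j)$ with
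\begin{equation}\label{eq:u}
 a_je_j+\Lambda u_j\equiv\xi_j\pmod{q_j}.
\end{equation}
Put $\nu_{s+1}=\nu_1$, and for $i\in[n]$ define
\begin{align}
 v_j&=(a_j+i)e_j+\Lambda u_j+\nu_{j+1}J_j\qquad(j\in[s]),\label{eq:v}\\
 x(d,i)&=-D_sg_s+\sum_{j=1}^s(iD_j+v_j)g_j.\label{eq:x}
\end{align}
The coefficient of $i$ in $x(d,i)$ is $\sum_j(D_j+e_j)g_j=d$. Thus
$E(d)=\{x(d,i):i\in[n]\}$ is a translate of $B_d$.

By (b) we have $e_j+\Lambda u_j<J_j$, so (a) gives $0<v_j<(K-1)J_j$. The
summands with $j<s$ in \eqref{eq:x} are nonnegative and add up to less than
$(n+1)\Gamma\le J_s$. Since $KJ_s\le D_s$, we obtain
\begin{equation}\label{eq:location}
 (i-1)D_sg_s<x(d,i)<iD_sg_s.
\end{equation}
Moreover, \eqref{eq:cells} and \eqref{eq:u} give
\begin{equation}\label{eq:residue}
 g_j^{-1}x(d,i)\equiv v_j\equiv\xi_j+ie_j\pmod{q_j},
\end{equation}
and $F_j$ takes the value $\sigma_j$ on this residue. In particular,
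$E(d)\subseteq[nD_sg_s]$ and $F=\sigma_s$ on $E(d)$.

To prove disjointness, we recover $d$ from the integer $x=x(d,i)$ and the top
cell of $d$. First, \eqref{eq:location} determines $i$. Applying $F_j$ to
\eqref{eq:residue} determines $\sigma_j$, and hence $D_j$, for each $j<s$. We
then know $\sum_jv_jg_j$ from \eqref{eq:x}. The $v_j$ are the digits of this
integer, so they are known as well.

We use the following consequence of \eqref{eq:cells}. If $\alpha\in[H]$, then
an integer has at most one representation
\begin{equation}\label{eq:unique}
 \alpha y+\theta J_j\qquad\text{with }y,\theta\in\Z,\quad 0\le y<J_j.
\end{equation}
By \eqref{eq:divides}, choose $j$ with $(a_j+i)\mid\Lambda$. Then
\[
 v_j=(a_j+i)\left(e_j+\frac{\Lambda}{a_j+i}\,u_j\right)+\nu_{j+1}J_j
\]
is of the form \eqref{eq:unique}, so it determines the tag $\nu_{j+1}$.

Suppose now that some tag $\nu_l$ is known. By \eqref{eq:residue} and the
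injectivity of \eqref{eq:injective}, it determines $e_l\bmod q_l$ and $\xi_l$.
Then \eqref{eq:u} gives $u_l$. The equation
$v_l-\Lambda u_l=(a_l+i)e_l+\nu_{l+1}J_l$ is again of the form
\eqref{eq:unique}, and so it determines $e_l$ and the next tag $\nu_{l+1}$.
Going once around the cycle of indices, we recover every $e_l$, and therefore
$d$.
\end{proof}

\section{Choice of labels and the proof of the theorem}\label{sec:proof}

Most labels will be used for a packing of almost all the progressions, and the
others will be kept in reserve. Partition $[K]$ into sets
$\Sigma_0,\Sigma_1,\ldots,\Sigma_{2n}$ with
$|\Sigma_r|=\lfloor K/X^4\rfloor$ for $r\ge1$. Then
$K_0=|\Sigma_0|\ge(1-2X^{-3})K$. The sets $Z_r=F^{-1}(\Sigma_r)$ partition
$\Z$.

\begin{lemma}\label{lem:positions}
There are a set $\mathcal G\subseteq[k]$, with
$|[k]\setminus\mathcal G|\le kX^{-12}$, and translates
$E_0(d),\ldots,E_{2n}(d)$ of $B_d$ for each $d\in\mathcal G$, such that:
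\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_r(d)\subseteq Z_r\cap[1,nk+k/X]$ for all $r$ and $d$;
\item the sets $E_0(d)$ are pairwise disjoint;
\item every integer lies in at most $X^5$ of the sets $E_r(d)$ with $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:integers} to $2n+1$ assignments, the $r$th of
which uses only labels from $\Sigma_r$.

For $r=0$, process the top cells in decreasing order of their starting points.
The \emph{load} of a label is the sum of the starting points of the cells that
have received it so far. Give the current cell $[D,D+J)$ a label from
$\Sigma_0$ of least load, and let $S$ be that load. The earlier cells have
total length at most $N'-D$, so by \eqref{eq:top} their starting points add up
to at most $(K+1)(N'-D)$. Hence
\begin{equation}\label{eq:load}
 S+D\le\frac{K+1}{K_0}(N'-D)+D\le\frac{K+1}{K_0}N'\le(1+3X^{-3})N.
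\end{equation}
As $J\le D/K$ for every top cell, the cells with any one label have total
length at most $2N/K$. So the assignment is balanced.

For $d\in\mathcal D'$ with last digit in the cell just considered, put
$E_0(d)=nSg_s+E(d)$. Since $q_s\mid S$, this translation preserves $F$. The set
$E_0(d)$ lies in the interval $(nSg_s,n(S+D)g_s]$. By \eqref{eq:load}, this
interval ends no later than $(1+3X^{-3})nk\le nk+k/X$. Sets from the same cell
are disjoint by Proposition~\ref{prop:integers}. Sets from different cells with
the same label lie in disjoint intervals. Sets from cells with different labels
are separated by $F$. This proves (ii), and (i) for $r=0$.

For $r\ge1$, distribute the top cells as evenly as possible among the labels in
$\Sigma_r$. Each label receives at most $\lceil2K\log K/|\Sigma_r|\rceil\le X^5$
cells, each of length at most $N/K$, so this assignment is also balanced. Let
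$E_r(d)$ be the translates given by Proposition~\ref{prop:integers}. They lie
in $Z_r\cap[nk]$. An integer $x$ belongs to only one $Z_r$. For this $r$, it
can be covered only from cells with label $F(x)$, and at most once from each of
them. This proves (i) and (iii).

Let $\mathcal G$ consist of the $d\in[k]$ that lie in all $2n+1$ sets
$\mathcal D'$. By \eqref{eq:small}, it omits at most
$(2n+1)kX^{-14}+2k/K\le kX^{-12}$ elements of $[k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Begin with the disjoint translates $E_0(d)$, $d\in\mathcal G$. We insert the
differences in $[k]\setminus\mathcal G$ one at a time, keeping all translates
disjoint. Each insertion moves at most $n$ translates from their initial
positions $E_0(d)$ to reserve positions $E_r(d)$ with $r\ge1$.

Suppose that $d^*$ is the next difference. Let $V$ be the union of the current
positions of all translates inserted or moved so far. Then
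$|V|\le n(n+1)kX^{-12}\le2kX^{-10}$. Call $d\in\mathcal G$ \emph{blocked} if one
of $E_1(d),\ldots,E_{2n}(d)$ meets $V$. By Lemma~\ref{lem:positions}(iii), at
most $X^5|V|$ differences are blocked. Hence the set
\[
 V'=V\cup\bigcup_{d\text{ blocked}}E_0(d)
\]
has at most $(1+nX^5)|V|\le4kX^{-4}$ elements. The interval $[nk]$ contains
$nk-(n-1)d^*\ge k$ translates of $B_{d^*}$, and at most $n|V'|<k$ of them meet
$V'$. Choose one, say $E^*$, that avoids $V'$.

The set $E^*$ misses every translate that was inserted or moved earlier. It
meets at most $n$ translates that are still in their initial positions, and
their differences are not blocked. Since $|E^*|=n$, it also misses at least $n$
of the sets $Z_1,\ldots,Z_{2n}$. Assign distinct indices $r\ge1$ with
$E^*\cap Z_r=\emptyset$ to the translates $E_0(d)$ of the current packing that
meet $E^*$, and replace each of them by the corresponding $E_r(d)$.

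The new positions avoid $V$ because the differences are not blocked. They avoid
$E^*$, each other and all translates in initial position by the choice of the
indices and Lemma~\ref{lem:positions}(i). So we may add $E^*$. After the last
insertion we have a packing of $B_1,\ldots,B_k$ in $[1,nk+k/X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=1/(3C^2)$ and $X=\lceil L(k)\rceil$. Then
$\log X\log\log X=(2c+o(1))(\log\log k)^2$, so Theorem~\ref{thm:X} applies for
all large $k$ and all $n\le L(k)$. The last assertion follows from
\eqref{eq:lower}, since $\log L(k)/\log\log k\to\infty$.
\end{proof}

We end with what remains open. In view of \eqref{eq:failure}, the strongest
possible statement would be that $M_k(n)=(1+o(1))nk$ whenever
$k\log n/n^2\to\infty$. We have neither proved nor disproved this, and we do
not know whether any polynomial lower bound on $k$ suffices. Our range comes
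from a balance in the choice of $z$. Lowering $z$ shrinks the primes in
Lemma~\ref{lem:sign}, but it makes smooth numbers rarer and the chains longer.
A polynomial range would seem to require a replacement for smooth numbers in
Lemma~\ref{lem:known-index} and in \eqref{eq:divides}.

\end{document}
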